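\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}

\title[Unbounded chromatic height in $TP$]{Unbounded chromatic height in topological periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a connective associative ring spectrum $R$, additively a wedge of suspensions of $H\F_p$, such that the homotopy limit of every sequence of bounded-below $p$-complete spectra of finite type is a retract of $TP(R)$. In particular $TP(R)$ and $TC^-(R)$ have nonzero Morava $K$-theory at every positive height, while $K(R)$ and $TC(R)$ have none. So the purity theorem and the redshift upper bound fail for $TP$, by an unbounded amount. Every positive finite height occurs as well. We also show that the height of $TP(R)$ is bounded in terms of the center of $R$, which gives an analogue of Mitchell's theorem for $TP$ of every $E_1$ form of $BP\langle n\rangle$.
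\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a connective ring spectrum. Its topological periodic cyclic homology
\[ TP(R)=THH(R)^{t\T} \]
is the homotopy limit of the Greenlees tower \cite{Gre}, whose terms are built from $R$ by colimits and desuspensions. If the Morava $K$-theory $K(n)$ vanishes on $R$, then it vanishes on each of these terms. It need not vanish on the limit, because the terms have no common lower bound. For example,
\[ K(1)_*H\Z=0 \qquad\text{but}\qquad K(1)_*TP(\Z)\neq 0. \]
Here the chromatic height goes up by one, and Mitchell's theorem \cite{Mit} implies that it goes up no further. The redshift program of Ausoni--Rognes \cite{AR} suggests that this is the general pattern. Writing $T(n)$ for a telescope of height $n$, we are led to ask the following.

\begin{question}\label{q}
Let $n\geq 1$, and let $R$ be a connective ring spectrum which is acyclic for $T(n-1)$ and $T(n)$. Must $K(n)_*TP(R)$ vanish?
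\end{question}

For algebraic $K$-theory the answer is yes. This is part of the purity theorem of Land--Mathew--Meier--Tamme \cite{LMMT} and Clausen--Mathew--Naumann--Noel \cite{CMNN}, which applies to all associative ring spectra. Similar vanishing theorems hold for $TC$ \cite{LMMT} and for $TR$ \cite{KM}. If $R$ is an $E_2$ ring spectrum, then $TP(R)$ is a $K(R)$-module, so Question \ref{q} again has a positive answer. For associative $R$ this argument is not available. Angelini-Knoll and Salch \cite{AKS} approached the problem by seeking conditions under which Morava $K$-theory commutes with limits of sequences that are not uniformly bounded below. They applied this to $TP$ of certain $E_2$ forms of $BP\langle n\rangle$ at odd primes, and Angelini-Knoll and Quigley \cite{AKQ} applied it to the associative Thom spectra $y(n)$.

We show that the answer to Question \ref{q} is no, and that the height of $R$ puts no bound at all on the height of $TP(R)$. Fix a prime $p$. Call a spectrum \emph{$\pi$-finite} if the sum of its homotopy groups is a finite $p$-group.

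\begin{definition}
An associative ring spectrum $R$ is \emph{elementary} if it is connective, $\pi_0R=\F_p$, each $\pi_iR$ is finite, and there is a map of associative ring spectra $H\F_p\to R$.
\end{definition}

An elementary ring spectrum is a wedge of suspensions of $H\F_p$, so it is acyclic for every $T(n)$. The map from $H\F_p$ is not required to be central. Our main result is the following.

\begin{theorem}[Theorem \ref{universal}]\label{thmA}
There is an elementary ring spectrum $R$ with these properties.
\begin{enumerate}
\item $TP(R)$ is equivalent to the product of countably infinitely many copies of every $\pi$-finite spectrum.
\item For every sequence $\dots\to X_2\to X_1\to X_0$ of bounded-below $p$-complete spectra of finite type, $\holim_iX_i$ is a retract of $TP(R)$.
\item For every $n\geq 1$, the groups $K(n)_*TP(R)$ and $K(n)_*TC^-(R)$ are nonzero, whereas $THH(R)$, $TC(R)$ and $K(R)$ are $T(n)$-acyclic.
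\end{enumerate}
\end{theorem}

In particular the $p$-complete sphere is a retract of $TP(R)$. So $\pi_*TP(R)$ contains all the $p$-primary stable stems, and by \cite{BHLS} the $T(n)$- and $K(n)$-localizations of $TP(R)$ differ for every $n\geq 2$. The sequences in (2) include all those considered in the main theorem of \cite{AKS}. Thus the Greenlees tower of a single ring, whose terms are acyclic at all positive heights, has a limit as complicated as that of any such sequence.

The construction also works over a commutative base, and this lets us prescribe the height.

\begin{theorem}[Theorem \ref{relative} and Corollary \ref{heights}]\label{thmB}
Let $k$ be a connective $E_\infty$ ring spectrum of finite type with $\pi_0k=\Z$. Then there is an elementary $k$-algebra $R$ such that $TP(k)^\wedge_p$ is a retract of $TP(R)$.

Consequently, for each $n\geq 1$ there is an elementary ring spectrum $R_n$ such that, for $m\geq 1$, we have $K(m)_*TP(R_n)\neq 0$ if and only if $m\leq n$.
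\end{theorem}

For $k=\Z$ this is a connective differential graded ring, with homology killed by $p$, for which $K(1)_*TP\neq 0$. By a theorem of Bhatt--Clausen--Mathew \cite{BCM}, the algebraic $K$-theory of such a ring is $K(1)$-acyclic.

These examples suggest that the height of $TP(R)$ depends on the commutative rings over which $R$ is defined. Write $Z(R)$ for the topological Hochschild cohomology of $R$, that is, its center. The next result is a short deduction from the purity theorem, and Theorem \ref{thmB} shows why a hypothesis of this kind is needed.

\begin{theorem}[Proposition \ref{center} and Corollary \ref{fp}]\label{thmC}
Let $R$ be an associative ring spectrum and let $m\geq 1$. If $Z(R)$ is acyclic for $T(m-1)$ and $T(m)$, then $TP(R)$ and $TC^-(R)$ are $T(m)$-acyclic. This applies to every $E_1$ form of $BP\langle n\rangle$, at every prime, when $m\geq n+2$.
\end{theorem}

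The last statement removes from the application in \cite{AKS} the restriction to odd primes, the $E_2$ structure, and the running assumption on the homological homotopy fixed point spectral sequence. For forms which are $MU$-algebras, Angelini-Knoll \cite{AK} has made much more precise calculations. Our proofs do not use the results of \cite{AKS}, \cite{AKQ} or \cite{AK}.

The proof of Theorem \ref{thmA} has three steps.
\begin{itemize}
\item For a $\pi$-finite commutative ring spectrum $k$, the spectrum $THH(k)^{tC_p}$ is periodic. The periodicity comes from a lift of a power of B\"okstedt's class. Such classes play a central role in \cite{HW} and \cite{BHLS}.
\item A high suspension of any $\pi$-finite $k$-module can be built into the Hochschild homology of an elementary ring. For this we use the Morita equivalence of Dwyer--Greenlees \cite{DG} between torsion $k$-modules and modules over $\End_k(\F_p)$. That ring is not connective, so we replace it by a regraded Rees algebra.
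\item Periodicity cancels the suspension inside the Tate construction. We can then let $k$ approach the sphere and apply the Segal conjecture.
\end{itemize}
The closest realization result known to us is the theorem of Ramzi--Sosnilo--Winges \cite{RSW} that every spectrum is the $K$-theory of a stable $\infty$-category. It makes no restriction on connectivity or on chromatic height. Those restrictions are the point here.

\subsection{Conventions}
Ring spectra and algebras are associative ($E_1$) unless we say otherwise. We write $\otimes$ for the smash product, $\Sph$ for the sphere, $\F_p$ and $\Z$ for Eilenberg--Mac Lane spectra, and $H_*$ for mod $p$ homology. We put $T(0)=\Sph[1/p]$. A $T(n)$-acyclic spectrum is $K(n)$-acyclic for $n\geq 1$, and the converse holds for ring spectra \cite[Lemmas 2.2, 2.3]{LMMT}.

A spectrum is \emph{locally finite} if each of its homotopy groups is a finite $p$-group. It is \emph{of finite type} if each $H_i$ is finite. A \emph{small ring} is a connective $\pi$-finite $E_\infty$ ring spectrum $k$ with $\pi_0k\cong\Z/p^e$ for some $e\geq 1$.

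Group actions on spectra are Borel actions. We write $\T$ for the circle group, $\lambda$ for its standard complex representation, and $\rho_q$ for the real regular representation of $C_q$. For a ring spectrum $A$ and an $A$-bimodule $M$, the cyclic tensor power
\[ THH^{(q)}(A;M):=THH(A;M^{\otimes_Aq}) \]
carries its usual action of $C_q$.

\subsection{Organization}
Section \ref{sec:small} proves the periodicity theorem for small rings. Section \ref{sec:real} constructs the elementary ring spectra and proves the main theorem. Section \ref{sec:mitchell} gives the upper bound in terms of the center and shows that every positive height occurs. Appendix \ref{app} contains two splitting lemmas for homotopy limits.

\section{Tate spectra of small rings}\label{sec:small}

\subsection{Recollections}
We use the following standard facts. For the first three, see \cite[\S4]{Ras} and \cite{KMN}.

\smallskip\noindent\textbf{(R1)} For a trivial square-zero extension there is a $\T$-equivariant splitting
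\[ THH(A\oplus M)\simeq THH(A)\oplus\bigoplus_{q\geq 1}\Coind_{C_q}^{\T}THH^{(q)}(A;\Sigma M). \]
Here $\Coind_{C_q}^\T Y=F(\T_+,Y)^{hC_q}\simeq\Sigma^{-1}(\T_+\otimes Y)_{hC_q}$.

\smallskip\noindent\textbf{(R2)} If $Q$ is an $(A,k)$-bimodule and $P$ is a $(k,A)$-bimodule, then there is a $C_q$-equivariant equivalence
\[ THH^{(q)}(A;Q\otimes_kP)\simeq THH^{(q)}(k;P\otimes_AQ). \]

\smallskip\noindent\textbf{(R3)} If $k$ is $E_\infty$ and $N$ is a $k$-module, then $THH^{(q)}(k;N)\simeq THH(k)\otimes_{k^{\otimes q}}N^{\otimes q}$ is a $C_q$-equivariant $THH(k)$-module. In particular
\[ THH^{(q)}(k;\Sigma^bN)\simeq S^{b\rho_q}\otimes THH^{(q)}(k;N). \]

\smallskip\noindent\textbf{(R4)} We have $(\Coind_{C_q}^\T Y)^{t\T}\simeq Y^{tC_q}$. For a spectrum $Z$ with $\T$-action, the Greenlees tower gives
\[ Z^{t\T}\simeq\holim_m G_m(Z),\qquad G_m(Z):=\Sigma^2(S^{-m\lambda}\otimes Z)_{h\T}. \]
Since $B\T$ has finite skeleta, each $G_m$ commutes with products and sequential limits of uniformly bounded-below $\T$-spectra. Hence so does $(-)^{t\T}$, and likewise $(-)^{tC_q}$.

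\smallskip\noindent\textbf{(R5)} Let $Y$ be bounded below. The Tate diagonal $Y\to(Y^{\otimes p})^{tC_p}$ is a $p$-completion \cite{LNR}, \cite[Theorem III.1.7]{NS}. If $q>1$ is a power of $p$ and $C_q$ acts on $Y$, then $Y^{tC_q}\simeq(Y^{tC_p})^{h(C_q/C_p)}$ \cite[Lemma II.4.1]{NS}.

\smallskip\noindent\textbf{(R6)} By B\"okstedt's calculation \cite{Bok}, $\pi_*THH(\F_p)=\F_p[\mu]$ with $|\mu|=2$. Identify $THH(\F_p)$ with the bar construction on $\F_p\otimes\F_p$. The suspension map $\sigma$ then sends each indecomposable of degree $2p^a-1$ in the dual Steenrod algebra to a nonzero multiple of $\mu^{p^a}$. The cyclotomic Frobenius $\varphi$ sends $\mu$ to a unit of $\pi_*THH(\F_p)^{tC_p}$ \cite[Corollary IV.4.13]{NS}.

\subsection{When is a Tate spectrum periodic?}
A small ring $k$ has a unique ring map to $\F_p$, which we regard as a class $1\in H^0(k)$. Write $\cA$ for the Steenrod algebra and $\cA_*$ for its dual.

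\begin{lemma}\label{milnor}
Let $k$ be a small ring. For all sufficiently large $a$, the image of $H_*(k)\to\cA_*$ contains an indecomposable of degree $2p^a-1$.
\end{lemma}

\begin{proof}
The indecomposables in this degree are dual to the Milnor primitive $Q_a$, so we must show that $Q_a\cdot 1\neq 0$ in $H^*(k)$. The spectrum $k$ is built from finitely many suspensions of $\F_p$, and $\cA$ is coherent. So $H^*(k)$ is finitely presented over $\cA$, and
\[ H^*(k)\cong\cA\otimes_{\cA(r)}V \]
for some $r$ and some $\cA(r)$-module $V$ (see \cite{MR}). Since $H^*(k)$ vanishes in negative degrees, the class $1$ has the form $1\otimes v$ with $v\neq 0$.

For $a>r$ the image of $Q_a$ in $\cA\otimes_{\cA(r)}\F_p$ is nonzero. Hence $Q_a$ belongs to a homogeneous basis of the free right $\cA(r)$-module $\cA$. It follows that $Q_a\otimes v\neq 0$.
\end{proof}

\begin{prop}\label{periodic}
For every small ring $k$, the graded ring $\pi_*THH(k)^{tC_p}$ has a unit of positive degree.
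\end{prop}

\begin{proof}
The Postnikov tower of $k$ and the maps $\Z/p^{i+1}\to\Z/p^i$ give a finite sequence
\[ k=k^r\to k^{r-1}\to\dots\to k^0=\F_p \]
of square-zero extensions of $E_\infty$ rings by connective modules \cite[\S7.4.1]{Lur}.

\emph{Step 1: a power of $\mu$ lifts to $THH(k)\otimes_k\F_p$.} There is a natural equivalence
\[ THH(k)\otimes_k\F_p\simeq\F_p\otimes_{\F_p\otimes k}\F_p. \]
So the suspension $\sigma$ maps $H_i(k)$ to $\pi_{i+1}(THH(k)\otimes_k\F_p)$ for $i>0$, naturally in $k$. Apply $\sigma$ to a class provided by Lemma \ref{milnor}. By (R6), the result maps to a nonzero multiple of $\mu^{p^a}$.

\emph{Step 2: a further power lifts to $THH(k)$.} Each map
\[ THH(k)\otimes_kk^{i+1}\to THH(k)\otimes_kk^i \]
is a square-zero extension. The obstruction to lifting a homotopy class along it is a derivation $\partial$, with values in a module over $\pi_0k=\Z/p^e$. For a class $y$ of even degree we have $\partial(y^{p^e})=p^ey^{p^e-1}\partial y=0$, so $y^{p^e}$ lifts. After $r$ steps we obtain a class $x\in\pi_dTHH(k)$, with $d>0$, which maps to a nonzero multiple of $\mu^{d/2}$.

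\emph{Step 3: $\varphi(x)$ is a unit.} Its image in $\pi_*THH(\F_p)^{tC_p}$ is a unit by (R6). So it suffices to show that each map $THH(k^{i+1})^{tC_p}\to THH(k^i)^{tC_p}$ detects units.

Let $J$ be the fiber of $k^{i+1}\to k^i$. As this is a square-zero extension, $k^{i+1}$ is a filtered $E_\infty$ ring with $F^1=J$ and $F^2=0$. This gives $THH(k^{i+1})$ a $\T$-equivariant multiplicative filtration with $\mathrm{gr}^0=THH(k^i)$. In the cyclic bar construction, $F^w$ vanishes in simplicial degrees less than $w-1$. Hence $F^wTHH(k^{i+1})$ is $(w-1)$-connective, and (R4) gives
\[ THH(k^{i+1})^{tC_p}\simeq\holim_w\big(THH(k^{i+1})/F^w\big)^{tC_p}. \]
The ring $THH(k^{i+1})^{tC_p}$ acts on each $(\mathrm{gr}^w)^{tC_p}$ through $THH(k^i)^{tC_p}$. An element which becomes a unit in the latter ring therefore acts invertibly on each term of the tower, and so on its limit.
\end{proof}

We call the degree of such a unit a \emph{period} of $k$. A positive multiple of a period is again a period.

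\begin{corollary}\label{cancel}
Let $k$ be a small ring with period $b$, let $N$ be a bounded-below $k$-module, and let $q>1$ be a power of $p$. Then
\[ THH^{(q)}(k;\Sigma^bN)^{tC_q}\simeq THH^{(q)}(k;N)^{tC_q}. \]
\end{corollary}

\begin{proof}
Put $Y=THH^{(q)}(k;N)$, $\Theta=THH(k)^{tC_p}$ and $G=C_q/C_p$. The $C_p$-fixed subspace of $\rho_q$ is the regular representation $\rho_G$. The cofiber of $S^{b\rho_G}\to S^{b\rho_q}$ is built from finitely many free $C_p$-cells. By (R3) we therefore have a $G$-equivariant equivalence
\[ THH^{(q)}(k;\Sigma^bN)^{tC_p}\simeq S^{b\rho_G}\otimes Y^{tC_p}. \]

Now $\Theta$ is an $E_\infty$ ring with $G$-action, and $Y^{tC_p}$ is an equivariant $\Theta$-module. Let $u\in\pi_b\Theta$ be a unit. Its multiplicative norm is a $G$-equivariant map
\[ S^{b\rho_G}=(S^b)^{\otimes G}\longrightarrow\Theta^{\otimes G}\longrightarrow\Theta \]
whose underlying class is the unit $\prod_{g\in G}gu$. Multiplication by it is an equivariant equivalence $S^{b\rho_G}\otimes Y^{tC_p}\to Y^{tC_p}$. Take homotopy fixed points for $G$ and use (R5).
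\end{proof}

\subsection{Approximation by small rings}
Let $I$ be the fiber of $\Sph\to\F_p$, and consider the tower of $E_\infty$ rings
\[ S_j:=\Tot^j(\F_p^{\otimes\bullet+1})\simeq\mathrm{cofib}(I^{\otimes(j+1)}\to\Sph). \]
Each $S_j$ is connective and locally finite, with $\pi_0S_j=\Z/p^{j+1}$. Let $k$ be a connective $E_\infty$ ring of finite type with $\pi_0k=\Z$, and let $N$ be a bounded-below $k$-module of finite type. Put
\begin{equation}\label{approx}
 k_j:=\tau_{\leq j}(k\otimes S_j),\qquad N_j:=\tau_{\leq j}(k_j\otimes_kN).
\end{equation}
Then $k_j$ is a small ring and a $k$-algebra, and $N_j$ is a $\pi$-finite $k_j$-module.

Call a map from a spectrum $X$ to a tower $\{X_j\}$ an \emph{approximation} if the following hold: $X$ is bounded below, the $X_j$ are locally finite and uniformly bounded below, and $H_iX\to\{H_iX_j\}$ is a pro-isomorphism for every $i$. In that case
\[ \holim_jX_j\simeq X^\wedge_p. \]
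Indeed, homology commutes with this limit by \cite[Theorem III.15.2]{Ada}, and the limit is bounded below and $p$-complete.

\begin{lemma}\label{approxlemma}
For every $q\geq 1$, the map $THH^{(q)}(k;N)\to\{THH^{(q)}(k_j;N_j)\}$ is an approximation.
\end{lemma}

\begin{proof}
The map $I\to\Sph$ is zero on homology, so $\Sph\to\{S_j\}$ is an approximation. By the K\"unneth formula so are $k\to\{k\otimes S_j\}$ and $N\to\{N\otimes S_j\}$. In any fixed degree, the truncations in \eqref{approx} do not change homology once $j$ is large. So $k\to\{k_j\}$ and $N\to\{N_j\}$ are approximations.

The spectrum $THH^{(q)}(k_j;N_j)$ is the realization of a simplicial spectrum whose $r$-simplices are $N_j^{\otimes q}\otimes k_j^{\otimes qr}$. These are locally finite and bounded below uniformly in $j$ and $r$. So in any fixed degree only finitely many $r$ contribute to homology. The claim follows from the K\"unneth formula and the five lemma for pro-groups.
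\end{proof}

\section{Topological periodic cyclic homology of elementary rings}\label{sec:real}

\subsection{Realizing a single Tate spectrum}
By an \emph{augmented} $k$-algebra we mean a $k$-algebra $B$ with maps of $k$-algebras $\F_p\to B\to\F_p$ whose composite is the identity. Write $\overline B$ for the fiber of $B\to\F_p$. Write $\overline{THH}(B)$ for the fiber of $THH(B)\to THH(\F_p)$, which is a $\T$-equivariant summand of $THH(B)$.

\begin{prop}\label{single}
Let $k$ be a small ring, $N$ a $\pi$-finite $k$-module, $q>1$ a power of $p$, and $a\geq 1$ an integer. Then there is an augmented $k$-algebra $B$ such that
\begin{enumerate}
\item $\overline B$ is locally finite and $a$-connective, and
\item $THH^{(q)}(k;N)^{tC_q}$ is a retract of $\overline{THH}(B)^{t\T}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Koszul duality.} Consider the $k$-algebra $E=\End_k(\F_p)$. It has no homotopy in positive degrees, and $\pi_0E=\F_p$. It is locally finite, since $\F_p$ has a $k$-cell structure with finitely many cells in each dimension.

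The $k$-module $N$ is built from finitely many suspensions of $\F_p$. Hence $\hom_k(\F_p,N)$ is a finite cell right $E$-module, and evaluation is an equivalence of $k$-modules
\begin{equation}\label{koszul}
 \hom_k(\F_p,N)\otimes_E\F_p\simeq N.
\end{equation}

\emph{Step 2: filtrations.} We use increasing filtrations indexed by $j\in\Z$. The Whitehead tower is lax monoidal. So $E_j:=\tau_{\geq -j}E$ is a filtered $k$-algebra, and $Q_j:=\tau_{\geq -j}\F_p$ is a filtered left module over it. Both vanish for $j<0$. We have $E_0=\F_p$, and $Q_j=\F_p$ for all $j\geq 0$.

There is a filtered right $E_\bullet$-module $P_\bullet$, with colimit $\hom_k(\F_p,N)$, which is built from finitely many suspensions and reindexings of $E_\bullet$. To construct it, lift the cells one at a time. The attaching map of the next cell is a homotopy class in the colimit of the part already lifted. It comes from some finite stage $j$, and so defines a filtered map out of a suspension of $E_{\bullet-j}$.

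The filtered $k$-module $Y_\bullet=P_\bullet\otimes_{E_\bullet}Q_\bullet$ is then built from finitely many suspensions and reindexings of $Q_\bullet$. Hence it is eventually constant. Its colimit is \eqref{koszul}, so
\begin{equation}\label{stable}
 Y_j\simeq N\qquad\text{for all sufficiently large }j.
\end{equation}

\emph{Step 3: regrading.} Filtered $k$-modules are modules over a polynomial algebra in graded $k$-modules. So $Y_\bullet$ is also the relative tensor product of $P_\bullet$ and $Q_\bullet$ over $E_\bullet$ regarded as graded objects. Choose a period $s>a$ of $k$. The functor $(X_j)_j\mapsto\bigoplus_j\Sigma^{sj}X_j$ from graded $k$-modules to $k$-modules is monoidal and preserves colimits. Applying it gives a $k$-algebra, a right module and a left module
\[ A=\bigoplus_{j\geq 0}\Sigma^{sj}E_j,\qquad P=\bigoplus_j\Sigma^{sj}P_j,\qquad Q=\bigoplus_{j\geq 0}\Sigma^{sj}\F_p, \]
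together with an equivalence of $k$-modules
\begin{equation}\label{tensor}
 P\otimes_AQ\simeq\bigoplus_j\Sigma^{sj}Y_j.
\end{equation}

The summand $\Sigma^{sj}E_j$ has homotopy only in degrees from $(s-1)j$ to $sj$. So $A$ is an augmented $k$-algebra, by inclusion of and projection onto the summand $j=0$, and $\overline A$ is locally finite and $a$-connective. Since $P$ is a finite cell $A$-module, both $P$ and $Q$ are bounded below and locally finite. The same is then true of the $A$-bimodule $Q\otimes_kP$.

\emph{Step 4: a square-zero extension.} Choose a positive multiple $c$ of $s$ so large that $M=\Sigma^{c-1}Q\otimes_kP$ is $a$-connective. Then $B=A\oplus M$ satisfies (1). By (R1) and (R2), $\overline{THH}(B)$ has the equivariant summand
\[ \Coind_{C_q}^\T THH^{(q)}(A;\Sigma^cQ\otimes_kP)\simeq\Coind_{C_q}^\T THH^{(q)}(k;\Sigma^cP\otimes_AQ). \]
By \eqref{stable} and \eqref{tensor}, the $k$-module $\Sigma^cP\otimes_AQ$ has $\Sigma^bN$ as a retract, where $b=c+sj$ and $j$ is large. By functoriality, $\Coind_{C_q}^\T THH^{(q)}(k;\Sigma^bN)$ is an equivariant retract of $\overline{THH}(B)$. Its Tate spectrum is $THH^{(q)}(k;\Sigma^bN)^{tC_q}$ by (R4). Since $b$ is a period of $k$, Corollary \ref{cancel} gives (2).
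\end{proof}

\subsection{Realizing products}
The connectivity in Proposition \ref{single} can be made as large as we like without changing the Tate spectrum. This allows us to combine infinitely many of the rings $B$.

\begin{prop}\label{product}
Let $k$ be a connective $E_\infty$ ring with $\pi_0k=\Z$. For each $i\geq 1$, let $k(i)$ be a small ring with an $E_\infty$ map from $k$, let $N(i)$ be a $\pi$-finite $k(i)$-module, and let $q(i)>1$ be a power of $p$. Then there is an elementary $k$-algebra $R$ such that
\[ \prod_{i\geq 1}THH^{(q(i))}(k(i);N(i))^{tC_{q(i)}} \]
is a retract of $TP(R)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{single} to the $i$th triple, with $a=i$, to get an augmented $k$-algebra $B_i$. Let $R$ be the fiber product of all the $B_i$ over $\F_p$. This is an augmented $k$-algebra with $\overline R=\prod_i\overline B_i$. Since $\overline B_i$ is locally finite and $i$-connective, $R$ is elementary.

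There are projections $R\to B_i$. There are also maps $B_i\to R$, with $i$th component the identity and $l$th component $B_i\to\F_p\to B_l$ for $l\neq i$. They induce equivariant maps
\[ \bigoplus_i\overline{THH}(B_i)\longrightarrow\overline{THH}(R)\longrightarrow\prod_i\overline{THH}(B_i). \]
The matrix of the composite has identities on the diagonal and null maps elsewhere. Each $\overline{THH}(B_i)$ is $i$-connective, so the composite is an equivalence. Thus $\prod_i\overline{THH}(B_i)$ is an equivariant retract of $THH(R)$. By (R4), $\prod_i\overline{THH}(B_i)^{t\T}$ is a retract of $TP(R)$. Now use Proposition \ref{single}(2).
\end{proof}

\subsection{The main theorems}
There are only countably many equivalence classes of $\pi$-finite spectra, since each has finitely many $k$-invariants and these lie in finite groups. Let
\[ U:=\prod_N\prod_{\mathbb N}N, \]
where $N$ runs over those classes.

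\begin{lemma}\label{U}
The homotopy limit of a sequence $\{X_i\}$ of bounded-below $p$-complete spectra of finite type is a retract of $U$.
\end{lemma}

\begin{proof}
We have $X_i\simeq\holim_e\tau_{\leq e}(X_i/p^e)$, naturally in $X_i$. Passing to the diagonal gives $\holim_iX_i\simeq\holim_i\tau_{\leq i}(X_i/p^i)$. The terms of this last sequence are $\pi$-finite. By Lemma \ref{split}, its limit is a retract of their product, and so of $U$.
\end{proof}

\begin{theorem}\label{universal}
There is an elementary ring spectrum $R$ with $TP(R)\simeq U$. It has all the properties listed in Theorem \ref{thmA}.
\end{theorem}

\begin{proof}
Take $k=\Sph$. For a $\pi$-finite spectrum $N$, form $k_j$ and $N_j$ as in \eqref{approx}, and put
\[ Z_j=\Coind_{C_p}^\T THH^{(p)}(k_j;N_j). \]
The spectrum $THH^{(p)}(\Sph;N)=N^{\otimes p}$ is $p$-complete. By Lemma \ref{approxlemma}, the limit of the $Z_j$ is therefore $\Coind_{C_p}^\T N^{\otimes p}$. By (R4) and (R5) its Tate spectrum is $(N^{\otimes p})^{tC_p}\simeq N$. Lemma \ref{tatesplit} now shows that $N$ is a retract of
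\[ \prod_jZ_j^{t\T}\simeq\prod_jTHH^{(p)}(k_j;N_j)^{tC_p}. \]

Apply Proposition \ref{product} to a list of all the triples $(k_j,N_j,p)$, for all $j$ and all $N$, with each triple repeated infinitely often. This gives an elementary ring spectrum $R$ such that $U$ is a retract of $TP(R)$. Together with Lemma \ref{U}, this proves Theorem \ref{thmA}(2).

Conversely, $THH(R)$ is connective and locally finite. So each $G_m(THH(R))$ is bounded below and locally finite, and $TP(R)$ is a retract of $U$ by (R4) and Lemma \ref{U}. We finish the proof of (1) by an Eilenberg swindle. Write $TP(R)\simeq U\oplus V$ and $U\simeq TP(R)\oplus V'$. Since $U\simeq U\oplus U$, the first equivalence gives $TP(R)\simeq TP(R)\oplus U$. Since $U\simeq\prod_{\mathbb N}U$, the second gives
\[ U\simeq\prod_{\mathbb N}TP(R)\oplus\prod_{\mathbb N}V'\simeq TP(R)\oplus U. \]
Hence $TP(R)\simeq U$.

It remains to prove (3). Let $n\geq 1$. By (2), $\Sph^\wedge_p$ is a retract of $TP(R)$, so $K(n)_*TP(R)\neq 0$. The spectra $THH(R)$ and $THH(R)_{h\T}$ are colimits of $\F_p$-modules, so they are $T(n)$-acyclic. The fiber of $TC^-(R)\to TP(R)$ is $\Sigma THH(R)_{h\T}$, so $K(n)_*TC^-(R)\neq 0$ as well.

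The purity theorem, recalled in Section \ref{sec:mitchell}, shows that $K(R)$ is $T(n)$-acyclic. By the Dundas--Goodwillie--McCarthy theorem \cite{DGM}, the fiber of $K(R)\to TC(R)$ agrees with that of $K(\F_p)\to TC(\F_p)$. This is bounded above mod $p$, hence $T(n)$-acyclic. So $TC(R)$ is $T(n)$-acyclic.
\end{proof}

\begin{theorem}\label{relative}
Let $k$ be a connective $E_\infty$ ring of finite type with $\pi_0k=\Z$. Then there is an elementary $k$-algebra $R$ such that $TP(k)^\wedge_p$ is a retract of $TP(R)$.
\end{theorem}

\begin{proof}
Form $k_j$ as in \eqref{approx}, and apply Proposition \ref{product} to the triples $(k_j,k_j,p^j)$ for $j\geq 1$. This gives an elementary $k$-algebra $R$ such that $\prod_jTHH(k_j)^{tC_{p^j}}$ is a retract of $TP(R)$.

Write $D$ for the Spanier--Whitehead dual. The $j$th factor of the product is $Z_j^{t\T}$, where
\[ Z_j=THH(k_j)\otimes D\big((\T/C_{p^j})_+\big). \]
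The projections $\T/C_{p^j}\to\T/C_{p^{j+1}}$ make $\{Z_j\}$ a tower of $\T$-spectra. They have degree $p$, so they are zero on reduced mod $p$ homology. Together with Lemma \ref{approxlemma}, this shows that $THH(k)\to\{Z_j\}$ is an approximation. Hence $\holim_jZ_j\simeq THH(k)^\wedge_p$, whose Tate spectrum is $TP(k)^\wedge_p$ by (R4). By Lemma \ref{tatesplit} this is a retract of $\prod_jZ_j^{t\T}$.
\end{proof}

\section{Analogues of Mitchell's theorem for $TP$}\label{sec:mitchell}

We use three results on chromatic height.
\begin{itemize}
\item \emph{Purity} \cite{LMMT,CMNN}. Let $m\geq 1$. If a ring spectrum $A$ is acyclic for $T(m-1)$ and $T(m)$, then $K(A)$ is $T(m)$-acyclic.
\item \emph{Hahn's theorem} \cite{Hahn}. A $T(m)$-acyclic $E_\infty$ ring is $T(m+1)$-acyclic. We say that an $E_\infty$ ring has \emph{height $h$} if it is $T(m)$-acyclic exactly for $m>h$.
\item \emph{Redshift} \cite{BSY,Yuan,LMMT,CMNN}. If an $E_\infty$ ring $A$ has height $h\geq 0$, then $K(A)$ has height $h+1$.
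\end{itemize}

\subsection{The center bounds the height}
The argument below is Mitchell's module argument, with the center $Z(R)=\End_{R\otimes R^{\mathrm{op}}}(R)$ in place of $\Z$.

\begin{prop}\label{center}
Let $R$ be a ring spectrum and let $m\geq 1$. If $Z(R)$ is acyclic for $T(m-1)$ and $T(m)$, then $TP(R)$ and $TC^-(R)$ are $T(m)$-acyclic.
\end{prop}

\begin{proof}
The center is an $E_2$ ring, and $R$ is an algebra over it \cite[\S5.3.1]{Lur}. The functors $K$, $TC^-$ and $TP$ are lax symmetric monoidal, as are the trace maps between them \cite{BGT}. So $TC^-(R)$ and $TP(R)$ are modules over the ring spectrum $K(Z(R))$. That ring spectrum is $T(m)$-acyclic by purity.
\end{proof}

\begin{corollary}\label{fp}
The spectra $TP(R)$ and $TC^-(R)$ are $T(m)$-acyclic in each of the following cases.
\begin{enumerate}
\item $R$ is connective, $R\otimes F$ is bounded above for some finite spectrum $F$ of type $n+1\geq 1$, and $m\geq n+2$. This includes every connective ring spectrum of fp-type $n$ in the sense of \cite{MR}, and every $E_1$ form of $BP\langle n\rangle$.
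\item $R$ is perfect as an $R$-bimodule, $m\geq 1$, and $R$ is acyclic for $T(m-1)$ and $T(m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) we have $Z(R)\otimes F\simeq\Tot\hom(R^{\otimes\bullet},R\otimes F)$. Since $R$ is connective, this is bounded above. By the thick subcategory theorem, $Z(R)\otimes F'$ is bounded above for every finite $F'$ of type at least $n+1$. A $v_l$-self map with $l\geq 1$ has positive degree, so $Z(R)$ is $T(l)$-acyclic for all $l\geq n+1$.

In case (2), the spectrum $Z(R)$ lies in the thick subcategory generated by $R$, so it is acyclic for $T(m-1)$ and $T(m)$. In both cases Proposition \ref{center} applies.
\end{proof}

\subsection{Every height occurs}

\begin{lemma}\label{base}
For each $h\geq 0$ there is a connective $E_\infty$ ring $k$ of finite type and height $h$ with $\pi_0k=\Z$.
\end{lemma}

\begin{proof}
For $h=0$ take $k=\Z$. For $h\geq 1$, let $L$ be a Lubin--Tate theory of height $h$, and put $L'=\tau_{\geq 0}L\times_{\pi_0L}\Z$. The fiber of $L'\to L$ is bounded above, so $L'$ is $T(h+1)$-acyclic.

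The unit $\Sph\to L'$ is an isomorphism on $\pi_0$. So $L'$ can be built from $\Sph$ by adjoining free $E_\infty$ generators in positive degrees and attaching $E_\infty$ cells of dimension at least $2$. It is the filtered colimit of its finite subcomplexes $k_\alpha$. Each of these is connective and of finite type, with $\pi_0k_\alpha=\Z$.

We may take $T(h+1)$ to be a ring spectrum. The unit of $T(h+1)\otimes L'$ is null, so the unit of $T(h+1)\otimes k_\alpha$ is null for some $\alpha$. This $k_\alpha$ is $T(h+1)$-acyclic. It is not $T(h)$-acyclic, since it has a ring map to $L$.
\end{proof}

\begin{corollary}\label{heights}
For each $n\geq 1$ there is an elementary ring spectrum $R_n$ such that, for $m\geq 1$,
\[ K(m)_*TP(R_n)\neq 0\quad\Longleftrightarrow\quad m\leq n. \]
The same holds for $TC^-(R_n)$. We may take $R_1$ to be a $\Z$-algebra.
\end{corollary}

\begin{proof}
Let $k$ be the ring of height $n-1$ from Lemma \ref{base}. We claim that the $E_\infty$ ring $TP(k)$ has height $n$. It is a $K(k)$-algebra, so its height is at most $n$.

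Suppose that $TP(k)$ were $T(n)$-acyclic. Since $THH(k)_{h\T}$ is $T(n)$-acyclic, so would be $TC^-(k)$, and hence $TC(k)$. If $n\geq 2$, the trace $K(k)\to TC(k)$ is a $T(n)$-equivalence, by \cite{DGM} and Mitchell's theorem \cite{Mit}. This contradicts redshift. If $n=1$, then $k=\Z$. The spectra $TC(\Z)$ and $K(\Z_p)$ agree mod $p$ in positive degrees \cite{HM}, and $K(\Z_p)$ has height $1$. This is again a contradiction, and the claim follows.

Let $R_n$ be the $k$-algebra of Theorem \ref{relative}. Then $TP(R_n)$ is a $TP(k)$-module, so it is $K(m)$-acyclic for $m>n$. For $1\leq m\leq n$, its retract $TP(k)^\wedge_p$ is a ring spectrum which is not $T(m)$-acyclic, and hence not $K(m)$-acyclic. Finally, $TC^-(R_n)\to TP(R_n)$ has $K(m)$-acyclic fiber, as in the proof of Theorem \ref{universal}.
\end{proof}

\begin{remark}
The definition of an elementary ring cannot be tightened much. If $\F_p\to R$ is central, then $TP(R)$ is a $K(\F_p)$-module, so it is $T(m)$-acyclic for all $m\geq 1$. If $R$ has only finitely many nonzero homotopy groups, then Corollary \ref{fp}(1) bounds the height of $TP(R)$ by $1$. We do not claim that the condition in Proposition \ref{center} is necessary for an individual ring.
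\end{remark}

\appendix

\section{Splitting sequential homotopy limits}\label{app}

The first lemma is a standard fact about phantom maps and Brown--Comenetz duality; compare \cite{CS}. We include the proof for convenience.

\begin{lemma}\label{split}
If $\{X_j\}$ is a sequence of locally finite spectra, then $\holim_jX_j\to\prod_jX_j$ is a split monomorphism.
\end{lemma}

\begin{proof}
Write $X^\vee$ for the Brown--Comenetz dual of $X$, so that
\[ [Y,X^\vee]=\mathrm{Hom}(\pi_0(Y\otimes X),\mathbb{Q}/\Z). \]
For locally finite $X$ the natural map $X\to X^{\vee\vee}$ is an equivalence. So the fiber sequence defining $\holim_jX_j$ is dual to the telescope sequence
\[ \bigoplus_jX_j^\vee\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_jX_j^\vee\longrightarrow\operatorname*{hocolim}_jX_j^\vee\xrightarrow{\ \delta\ }\Sigma\bigoplus_jX_j^\vee. \]
After smashing with any spectrum $Y$, the map $1-\mathrm{shift}$ is injective on homotopy groups. Hence $Y\otimes\delta$ is zero on homotopy groups, and so $\delta^\vee$ induces zero on $[Y,-]$. As $Y$ is arbitrary, $\delta^\vee$ is null, and the dual sequence splits.
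\end{proof}

\begin{lemma}\label{tatesplit}
Let $\{Z_j\}$ be a sequence of $\T$-spectra which are locally finite and uniformly bounded below. Then $(\holim_jZ_j)^{t\T}$ is a retract of $\prod_jZ_j^{t\T}$.
\end{lemma}

\begin{proof}
By (R4),
\[ (\holim_jZ_j)^{t\T}\simeq\holim_{j,m}G_m(Z_j)\simeq\holim_jG_j(Z_j). \]
Each $G_j(Z_j)$ is locally finite. By Lemma \ref{split}, the composite
\[ (\holim_jZ_j)^{t\T}\longrightarrow\prod_jZ_j^{t\T}\longrightarrow\prod_jG_j(Z_j) \]
is a split monomorphism. Hence so is the first map.
\end{proof}

\end{document}
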